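\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\x}{\mathbf x}
\newcommand{\sse}{\subseteq}
\newcommand{\lra}{\longrightarrow}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Kos}{\operatorname{Kos}}

\begin{document}

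\title[Irreducible parameter ideals]{A sharp bound for irreducible
parameter ideals in non-Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marley, Rogers and Sakurai proved that for each Noetherian local ring
$(R,\m)$ there is an integer $\ell$ such that an irreducible parameter
ideal in $\m^\ell$ forces $R$ to be Gorenstein. We give a formula for
such an $\ell$ in terms of the regularities of the deficiency modules
of $R$, and we show that it is optimal in every dimension and for all
values of these regularities. More generally, we determine exactly
which orders of the individual parameters suffice.
\end{abstract}

\maketitle

\section{Introduction}

A Noetherian local ring $(R,\m)$ is Gorenstein precisely when all of
its parameter ideals are irreducible \cite{NR}. One irreducible
parameter ideal is not enough: the ring $k[[y,z]]/(z^2,zy^n)$ has
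depth zero, and yet its parameter ideal $(y^n)$ is irreducible.
Marley, Rogers and Sakurai \cite{MRS} showed that, in a fixed ring,
such ideals cannot lie arbitrarily deep. There is an integer $\ell$
such that $R$ is Gorenstein if and only if some parameter ideal
contained in $\m^\ell$ is irreducible. Their $\ell$ is the stage at
which a direct system of Ext modules reaches the whole socle of
$H^d_\m(R)$, where $d=\dim R$, and their proof gives no estimate for
it. Marley then posed the following problem (see \cite{ST}):
\emph{find an upper bound for $\ell$.}

Our answer depends only on the local cohomology of $R$ below the top
degree. Let $K^i$ be the Matlis dual of $H^i_\m(R)$. Put $\lambda_i=0$
if $K^i=0$, and otherwise put $\lambda_i=1+\reg(\gr_\m K^i)$, where
$\reg$ is Castelnuovo-Mumford regularity. When $H^i_\m(R)$ has finite
length, $\lambda_i$ is simply the least exponent $t$ with
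$\m^tH^i_\m(R)=0$. Theorems~\ref{main} and~\ref{sharp} give the
following.

\medskip
\noindent{\bf Theorem:} {\it Let $(R,\m)$ be a Noetherian local ring of
dimension $d\ge1$, and let $x_1,\dots,x_d$ be a system of parameters
with $x_j\in\m^{n_j}$, where $1\le n_1\le\dots\le n_d$. Assume that
\[
(n_1-1)+\dots+(n_c-1)\ \ge\ \lambda_{d-1}+\dots+\lambda_{d-c}
\qquad\text{for } c=1,\dots,d.
\]
Then $R$ is Gorenstein if and only if $(x_1,\dots,x_d)$ is irreducible.

Conversely, given any integers $\lambda_i\ge0$ and
$1\le n_1\le\dots\le n_d$ that violate one of these inequalities, there
is a non-Gorenstein local ring with invariants
$\lambda_0,\dots,\lambda_{d-1}$ which has an irreducible parameter
ideal $(x_1,\dots,x_d)$ with $x_j\in\m^{n_j}$.}
\medskip

In particular, in the theorem of \cite{MRS} one may take
\[
\ell=1+\max_{1\le c\le d}
\left\lceil\frac{\lambda_{d-1}+\dots+\lambda_{d-c}}{c}\right\rceil ,
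\]
and this is the smallest function of $\lambda_0,\dots,\lambda_{d-1}$
that works. For the local ring of a standard graded algebra $A$ we show
that $\ell=1+\reg A$ also works and is again sharp
(Theorem~\ref{graded}), although the integer used in \cite{MRS} is not
bounded in terms of $\reg A$ and $d$. We also show that no constant
$\ell$ works for all complete local domains of a given dimension
$d\ge2$ (Example~\ref{domain}).

The closest earlier results are due to Shultis and Thompson \cite{ST}.
For $d=1$ and an infinite residue field they obtain
$\ell=\max\{\rho,g\}+1$, where $\rho$ is the reduction number of $\m$
and $g$ is least with $\m^g\cap H^0_\m(R)=0$; see also Rogers \cite{R}.
Our value is then $1+\lambda_0\le\max\{g,1\}$, which is strictly
smaller for every non-Cohen-Macaulay ring. In higher dimension they
show that any $\ell$ with $\m^\ell\sse(z_1^2,\dots,z_d^2)$ works, where
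$z_1,\dots,z_d$ is an auxiliary $p_2$-standard system of parameters.
That bound is of a different nature, and we do not claim a ring-by-ring
comparison with it. When $\m^tH^i_\m(R)=0$ for all $i<d$, the value
$\ell=2t$ follows from a theorem of Cuong and Quy
\cite[Corollary~4.3]{CQ1}, which makes effective the formula of Cuong
and Truong \cite{CT} for the index of reducibility. Our value is at
most $t+1$, and we prove that the formula itself holds for parameter
ideals in $\m^{t+1}$ (Theorem~\ref{flc}).

As in \cite{MRS}, the main theorem is deduced from the surjectivity of
a map on socles, which Goto and Sakurai \cite[Lemma~3.12]{GS}
established for sufficiently deep parameter ideals. The new step is an
explicit form of their lemma. To prove it we filter the dual complex of
$R$ so that the Betti tables of the modules $\gr_\m K^i$ are stacked one
after another, and then compare degrees as one would for a graded ring.

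\section{Main Results}\label{S:main}

We use \cite{BH} for standard facts. From now on $(R,\m,k)$ is a
Noetherian local ring, $(-)^\vee$ is the Matlis dual, and $M$ is a
finitely generated $R$-module of dimension $d\ge1$. We write
$\soc(-)=\Hom_R(k,-)$ and $r_i(M)=\dim_k\soc H^i_\m(M)$. Recall that an
$\m$-primary ideal $q$ is irreducible exactly when
$\dim_k\soc R/q=1$.

\begin{definition}
For a finitely generated $\widehat R$-module $K$ let
$\gr K=\bigoplus_{j\ge0}\m^jK/\m^{j+1}K$. Set $\lambda(K)=1+\reg(\gr K)$
if $K\ne0$, and $\lambda(0)=0$. The \emph{deficiency modules}
$K^i(M)=H^i_\m(M)^\vee$ are finitely generated over $\widehat R$, and we
put $\lambda_i(M)=\lambda(K^i(M))$.
\end{definition}

\begin{remark}\label{basic}
\begin{enumerate}[(a)]
\item Let $S$ be a standard graded polynomial ring over $k$ mapping onto
$\gr R$. The $p$th term of the minimal graded $S$-free resolution of
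$\gr K$ has its generators in degrees between $p$ and $p+\lambda(K)-1$
\cite{EG}.
\item If $K\ne0$ then $\lambda(K)\ge1$. So $M$ is Cohen-Macaulay if and
only if $\lambda_i(M)=0$ for all $i<d$.
\item The regularity of a graded module of finite length is its top
degree. So if $H^i_\m(M)$ has finite length, then $\lambda_i(M)$ is the
least $t\ge0$ with $\m^tH^i_\m(M)=0$.
\end{enumerate}
\end{remark}

Throughout, $\mathbf n=(n_1,\dots,n_d)$ is a sequence of integers with
$1\le n_1\le\dots\le n_d$, and
\[
N_0=0,\qquad N_c=n_1+\dots+n_c\quad(1\le c\le d).
\]
A system of parameters $\x=x_1,\dots,x_d$ of $M$ has \emph{order at
least $\mathbf n$} if $x_j\in\m^{n_j}$ for all $j$. We write
\[
\phi^i\colon H^i(\x;M)\lra\varinjlim_t H^i(x_1^t,\dots,x_d^t;M)
\cong H^i_\m(M)
\]
for the canonical map from Koszul cohomology to local cohomology. The
source of $\phi^d$ is $M/(\x)M$. We need one known fact about this map;
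see \cite[Corollary~2.4]{MRS} or \cite[Theorem~5.2.3]{St}.

\begin{lemma}\label{inj}
The map $\phi^d$ is injective if and only if $\x$ is a regular sequence
on $M$, that is, if and only if $M$ is Cohen-Macaulay.
\end{lemma}

Here is the explicit form of the Goto-Sakurai lemma. Its proof is in
Section~\ref{S:proof}.

\begin{proposition}\label{socle}
Let $\x$ be a system of parameters of $M$ of order at least
$\mathbf n$, and let $0\le i\le d$. If
\[
N_c\ge c+\lambda_{i-1}(M)+\dots+\lambda_{i-c}(M)\qquad
\text{for }1\le c\le i,
\]
then $\soc\phi^i\colon\soc H^i(\x;M)\to\soc H^i_\m(M)$ is surjective.
\end{proposition}

From this the main theorem follows by the argument of \cite{MRS}, in
the form given for modules in \cite[Theorem~5.2]{CQT}.

\begin{theorem}\label{main}
Let $\x$ be a system of parameters of $M$ of order at least
$\mathbf n$, and assume that
\begin{equation}\label{star}
N_c\ge c+\lambda_{d-1}(M)+\dots+\lambda_{d-c}(M)\qquad
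\text{for }1\le c\le d.
\end{equation}
Then $\dim_k\soc M/(\x)M\ge r_d(M)$, with equality if and only if $M$
is Cohen-Macaulay. In the case $M=R$, the ring $R$ is Gorenstein if and
only if $(\x)$ is irreducible.
\end{theorem}

\begin{proof}
Proposition~\ref{socle} with $i=d$ yields an exact sequence
\[
0\lra\soc(\ker\phi^d)\lra\soc M/(\x)M\lra\soc H^d_\m(M)\lra0 .
\]
This gives the inequality. Since $\ker\phi^d$ has finite length,
equality holds if and only if $\ker\phi^d=0$, and Lemma~\ref{inj}
applies. Now let $M=R$. If $(\x)$ is irreducible, then equality holds
because $r_d(R)\ge1$. Thus $R$ is Cohen-Macaulay of type one, that is,
Gorenstein. The converse is standard.
\end{proof}

\begin{corollary}\label{ell}
Let $d=\dim R\ge1$ and put
\[
\ell(R)=1+\max_{1\le c\le d}\left\lceil
\frac{\lambda_{d-1}(R)+\dots+\lambda_{d-c}(R)}{c}\right\rceil
\ \le\ 1+\max_{i<d}\lambda_i(R).
\]
Then $R$ is Gorenstein if and only if some parameter ideal contained in
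$\m^{\ell(R)}$ is irreducible.
\end{corollary}

\begin{proof}
Take $n_1=\dots=n_d=\ell(R)$ in Theorem~\ref{main}.
\end{proof}

Next we show that none of the inequalities \eqref{star} can be relaxed.

\begin{theorem}\label{sharp}
Let $k$ be a field, let $d\ge1$, and let $\lambda_0,\dots,\lambda_{d-1}$
be nonnegative integers, not all zero. There is a complete local
$k$-algebra $R$ of dimension $d$ such that:
\begin{enumerate}[(a)]
\item $\lambda_i(R)=\lambda_i$ for all $i<d$; in particular, $R$ is not
Cohen-Macaulay;
\item for every $\mathbf n$, some system of parameters of order at least
$\mathbf n$ generates an irreducible ideal if and only if \eqref{star}
fails for $R$.
\end{enumerate}
In particular, $\m^{\ell(R)-1}$ contains an irreducible parameter ideal.
\end{theorem}

\begin{proof}
Let $T=k[[y_1,\dots,y_d]]$. Define ideals of $T$ by
\[
I_0=T,\qquad I_c=I_{c-1}\,(y_1,\dots,y_c)^{\lambda_{d-c}}
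\quad(1\le c\le d),\qquad I=I_d ,
\]
and let $R=T[[z]]/(z^2,zI)$. As a $T$-module $R=T\oplus zR$ with
$zR\cong T/I$, so $\dim R=d$.

(a) Put $U_c=I_{c-1}/I_c$ and $T_c=k[[y_1,\dots,y_c]]$. The ideals
$I_{c-1}$ and $I_c$ are extended from $T_c$. Hence
$U_c=V_c\otimes_{T_c}T$ for a $T_c$-module $V_c$ of finite length. By
Nakayama's lemma, the least power of $(y_1,\dots,y_c)$ that kills $V_c$
has exponent $\lambda_{d-c}$. So $U_c$ is zero or Cohen-Macaulay of
dimension $d-c$, and
\[
K^{d-c}(U_c)\cong\Ext^c_T(U_c,T)\cong V_c^\vee\otimes_{T_c}T .
\]
The associated graded module of the last term is
$(\gr V_c^\vee)[y_{c+1},\dots,y_d]$, which has the same regularity as
$\gr V_c^\vee$. Therefore $\lambda_{d-c}(U_c)=\lambda_{d-c}$.

Consider the exact sequences $0\to I_c/I\to I_{c-1}/I\to U_c\to0$, in
which $I_c/I$ is zero or has dimension less than $d-c$. They give
$H^j_\m(I_{c-1}/I)\cong H^j_\m(I_c/I)$ for $j<d-c$ and
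$H^{d-c}_\m(I_{c-1}/I)\cong H^{d-c}_\m(U_c)$. Thus
$H^{d-c}_\m(T/I)\cong H^{d-c}_\m(U_c)$. Finally, $R/zR=T$ has depth
$d$, so $H^i_\m(R)\cong H^i_\m(zR)$ for $i<d$. These modules are killed
by $z$, so their duals have the same adic filtration over $R$ as over
$T$. This proves (a).

(b) If \eqref{star} holds, Theorem~\ref{main} shows that there is no
such system of parameters. Suppose that it fails for some $c$, so that
\[
e:=\lambda_{d-1}+\dots+\lambda_{d-c}>(n_1-1)+\dots+(n_c-1).
\]
Then every monomial of degree $e$ in $y_1,\dots,y_c$ is divisible by
some $y_j^{n_j}$. Hence
$I\sse(y_1,\dots,y_c)^e\sse(y_1^{n_1},\dots,y_d^{n_d})$, and
\[
R/(y_1^{n_1},\dots,y_d^{n_d})R=
k[[y_1,\dots,y_d,z]]/(y_1^{n_1},\dots,y_d^{n_d},z^2)
\]
is an Artinian complete intersection. So
$(y_1^{n_1},\dots,y_d^{n_d})R$ is an irreducible parameter ideal.

For the last assertion, note that $\ell(R)\ge2$ and that \eqref{star}
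fails when all $n_j$ equal $\ell(R)-1$.
\end{proof}

To detect the Gorenstein property it is enough that $\soc\phi^d$ be
nonzero. For graded rings this leads to a second bound. Let $A$ be a
standard graded algebra of dimension $d\ge1$ over a field $k$, and let
$a_i=\sup\{w\mid H^i_{A_+}(A)_w\neq0\}$, so that
$\reg A=\max_i(a_i+i)$. In the next two statements $R=M$ is the
localization of $A$ at $A_+$, and the parameters need not be
homogeneous.

\begin{proposition}\label{nonzero}
Let $\x$ be a system of parameters of $R$ of order at least
$\mathbf n$. If $N_c\ge a_{d-c}-a_d$ for $1\le c\le d$, then
$\soc\phi^d\ne0$.
\end{proposition}

This is also proved in Section~\ref{S:proof}.

\begin{theorem}\label{graded}
Under the hypotheses of Proposition~\ref{nonzero}, $R$ is Gorenstein if
and only if $(\x)$ is irreducible. In particular, $R$ is Gorenstein if
and only if some parameter ideal contained in $\m^{1+\reg A}$ is
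irreducible.
\end{theorem}

\begin{proof}
If $(\x)$ is irreducible, then $\soc R/(\x)$ is simple, so the nonzero
map $\soc\phi^d$ is injective. Then $\phi^d$ is injective, and $R$ is
Gorenstein by Lemma~\ref{inj}.

For the second assertion we first check that $a_d\ge-d$. For this we
may extend $k$ and choose a Noether normalization
$k[y_1,\dots,y_d]\sse A$ by linear forms. By Hochster's theorem
\cite{Ho}, a regular ring containing a field is a direct summand of
each of its module-finite extensions. So the inclusion induces a graded
injection on $d$th local cohomology, and $a_d\ge-d$. Now
$a_{d-c}-a_d\le\reg A+c\le c(1+\reg A)$, so the first assertion applies
with all $n_j=1+\reg A$.
\end{proof}

The exponent $1+\reg A$ cannot be lowered. For all $d,n\ge1$ the algebra
$k[y_1,\dots,y_d,z]/(z^2,zy_1^n)$ has regularity $n$, is not
Cohen-Macaulay, and has the irreducible parameter ideal
$(y_1^n,\dots,y_d^n)$. We have not been able to decide whether
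$1+\reg(\gr R)$ works for an arbitrary local ring $R$.

The method also computes the socle exactly when the lower local
cohomology has finite length. The following result is
\cite[Corollary~4.3]{CQ1} with $\m^{t+1}$ in place of $\m^{2t}$. We
prove it at the end of Section~\ref{S:proof}.

\begin{theorem}\label{flc}
Let $t\ge1$, and suppose that $\m^tH^i_\m(M)=0$ for all $i<d$. Then for
every system of parameters $\x$ of $M$ contained in $\m^{t+1}$,
\[
\dim_k\soc M/(\x)M=\sum_{i=0}^d\binom di r_i(M).
\]
\end{theorem}

For the ring $k[[y,z]]/(z^2,zy^t)$ and the parameter $y^t$, the two
sides are $1$ and $2$. So $t+1$ cannot be replaced by $t$, for any $t$.

\section{Proofs of Propositions~\ref{socle} and~\ref{nonzero} and
Theorem~\ref{flc}}\label{S:proof}

All three statements are unaffected by completion. So by Cohen's
theorem we may regard $M$ as a module over a complete regular local
ring $(P,\n,k)$ that maps onto $\widehat R$, and we may lift each $x_j$
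to an element of $\n^{n_j}$, still called $x_j$. Put $e=\dim P$ and
$S=\gr P$, a polynomial ring over $k$. Complexes are indexed
homologically, $\Kos(\x)$ is the Koszul complex of $\x$ over $P$, and
\[
D(M)=\RHom_P(M,P)[e],\qquad\text{so that}\quad
H_j(D(M))=\Ext_P^{e-j}(M,P).
\]
We first pass to Matlis duals.

\begin{lemma}\label{dual}
Let $F$ be a bounded complex of finitely generated free $P$-modules that
is isomorphic to $D(M)$ in the derived category. Then
$H_j(F)\cong K^j(M)$, and the Matlis dual of $\soc\phi^j$ is isomorphic
to the map
\[
H_j(F)\otimes k\lra H_j(\Kos(\x)\otimes F)\otimes k
\]
induced by the inclusion $F=\Kos_0(\x)\otimes F\sse\Kos(\x)\otimes F$.
\end{lemma}

\begin{proof}
Let $Y=\Hom_P(\Kos(\x),M)$, and let $\epsilon\colon Y\to M$ be the
projection onto the term of degree zero. It factors as $Y\to C\to M$,
where $C=\varinjlim_t\Hom_P(\Kos(x_1^t,\dots,x_d^t),M)$ is the \v Cech
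complex. The cohomology of $Y$ and of $C$ is $\n$-torsion, so these
complexes are unchanged by $\mathrm R\Gamma_\n$. After applying
$H^j_\n$, the first map becomes $H^j(Y)\to H^j(C)$ and the second
becomes the usual isomorphism $H^j(C)\cong H^j_\n(M)$. Thus
$\phi^j=H^j_\n(\epsilon)$.

Local duality \cite[Chapter~V, Theorem~6.2]{Ha} gives
$H^j_\n(Z)^\vee\cong H_j(D(Z))$, naturally in bounded complexes $Z$ with
finitely generated homology. Moreover $D(Y)\cong\Kos(\x)\otimes D(M)$,
and $D(\epsilon)$ is the inclusion of $\Kos_0(\x)\otimes D(M)$. It
remains to recall that $(\soc W)^\vee\cong W^\vee\otimes k$, naturally
in Artinian modules $W$.
\end{proof}

\begin{definition}
A \emph{weighted complex} is a bounded complex $F$ of finitely generated
free $P$-modules, with a basis in which each element $f$ has an integer
weight $w(f)$, such that the submodules
\[
F^w=\bigoplus_f\n^{\,w-w(f)}f\qquad(w\in\mathbb Z)
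\]
are subcomplexes. Here $\n^j=P$ for $j\le0$. We put
$\gr F=\bigoplus_wF^w/F^{w+1}$, a complex of graded free $S$-modules.
\end{definition}

The condition on $F$ says that $\partial f\in F^{w(f)}$ for each basis
element $f$. Tensor products of weighted complexes are weighted, and
$\gr$ commutes with them.

\begin{remark}\label{filt}
Let $F$ be a weighted complex and let $p,u$ be integers.
\begin{enumerate}[(a)]
\item If $H_p(\gr F)_w=0$ for all $w<u$, then $H_p(F/F^u)=0$.
\item Let $\zeta_1,\dots,\zeta_b\in F_p^u$, $b\ge0$, be cycles whose
classes in $H_p(\gr F)_u$ generate the $S$-module $H_p(\gr F)_{\ge u}$.
Then $\zeta_1,\dots,\zeta_b$ generate $H_p(F^u)$.
\end{enumerate}
\end{remark}

\begin{proof}
Part (a) holds because $F^w=F$ for $w\ll0$, so that $F/F^u$ has a finite
filtration with quotients $F^w/F^{w+1}$, $w<u$. For (b), let $Z$ be the
module of cycles in $F_p^u$, and put
$Z'=\sum P\zeta_a+\partial F^u_{p+1}$. The hypothesis gives
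$Z\cap F^w\sse Z'+(Z\cap F^{w+1})$ for all $w\ge u$. By the Artin-Rees
lemma $Z\cap F^w\sse\n Z$ for $w\gg0$. So $Z=Z'+\n Z$, and $Z=Z'$ by
Nakayama's lemma.
\end{proof}

We use the following result of Robbiano, as presented in
\cite[Theorem~1.8]{RS}. \emph{Every finitely generated $P$-module $K$
has a free resolution $L\to K$ by a weighted complex such that the
induced map $\gr L\to\gr K$ is the minimal graded free resolution.} The
next lemma assembles such resolutions by the usual iterated mapping
cones. The point is that, with suitable shifts, the connecting maps
respect the weights automatically.

\begin{lemma}\label{model}
Let $D$ be a complex of $P$-modules whose homology modules $K_j=H_j(D)$
are finitely generated and vanish unless $0\le j\le d$. Choose integers
$b_j\ge\lambda(K_j)$ for $0\le j<d$, and put
\[
s_j=j+b_0+\dots+b_{j-1}\qquad(0\le j\le d).
\]
Then $D$ is isomorphic in the derived category to a weighted complex $F$
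such that:
\begin{enumerate}[(a)]
\item $H_j(\gr F)\cong(\gr K_j)(-s_j)$ for $0\le j\le d$, and
$H_j(\gr F)=0$ for all other $j$;
\item each element of $H_j(F)\setminus\n H_j(F)$ is represented by a
cycle in $F^{s_j}_j$ whose class in $H_j(\gr F)_{s_j}$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L(j)$ be a resolution of $K_j$ as above, with all weights increased
by $s_j$. By Remark~\ref{basic}(a), each basis element of $L(j)_p$ has
weight at least $s_j+p$, and for $j<d$ it has weight at most
$s_j+p+b_j-1$.

By descending induction on $j$ we construct a weighted complex $F(j)$
that is isomorphic to the truncation $\tau_{\ge j}D$ and whose
underlying weighted module is $\bigoplus_{u\ge j}L(u)[u]$. Start with
$F(d)=L(d)[d]$, and let $j<d$. The triangle
\[
K_j[j-1]\lra\tau_{\ge j+1}D\lra\tau_{\ge j}D\lra K_j[j]
\]
shows that $\tau_{\ge j}D$ is isomorphic to the cone of a chain map
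$\psi\colon L(j)[j-1]\to F(j+1)$. Let $F(j)$ be this cone. We must check
that $\psi$ does not lower weights. If $f$ is a basis element of
$L(j)_p$, then $\psi(f)$ is a combination of basis elements $f'$ of the
modules $L(u)_{j+p-1-u}$ with $u>j$. Since $s_u-u\ge s_j-j+b_j$, we have
\[
w(f')\ge s_u+j+p-1-u\ge s_j+p+b_j-1\ge w(f).
\]
So $F(j)$ is a weighted complex. Put $F=F(0)$.

The sequences $0\to F(j+1)\to F(j)\to L(j)[j]\to0$ remain exact after
applying $\gr$. Here $F(j+1)$ is zero in homological degrees at most
$j$, while $L(j)[j]$ and $\gr L(j)[j]$ have homology only in degree $j$.
The long exact sequences therefore give
\[
H_j(F)\cong H_j(F(j))\cong H_0(L(j)),\qquad
H_j(\gr F)\cong H_j(\gr F(j))\cong H_0(\gr L(j)),
\]
and they show that $\gr F$ has no other homology. This proves (a). Under
these isomorphisms, an element of $K_j\setminus\n K_j$ is represented by
a cycle in $F(j)_j=L(j)_0\sse F^{s_j}$. The class of this cycle in
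$H_j(\gr F)_{s_j}=K_j/\n K_j$ is the residue of the given element. This
proves (b).
\end{proof}

For $J\sse\{1,\dots,d\}$, give the basis element of $\Kos(\x)$ indexed
by $J$ the weight $n_J=\sum_{j\in J}n_j$. Since $x_j\in\n^{n_j}$, this
makes $\Kos(\x)$ a weighted complex. Note that $n_J\ge N_{|J|}$. Given a
weighted complex $F$, put $X=\Kos(\x)\otimes F$. Then $\gr X$ has a
filtration by the subcomplexes
$G(c)=\gr(\Kos_{\le c}(\x)\otimes F)$, $0\le c\le d$, with
$G(0)=\gr F$. The quotients $C(c)=G(c)/G(c-1)$, where $G(-1)=0$, are
direct sums of shifted copies of $\gr F$, and
\begin{equation}\label{pieces}
H_p(C(c))=\bigoplus_{|J|=c}H_{p-c}(\gr F)(-n_J).
\end{equation}

\begin{lemma}\label{key}
Let $F$ be a weighted complex, and let $i,s$ be integers such that
\begin{enumerate}[(i)]
\item $H_{i+1}(\gr F)_w=0$ for $w<s$;
\item $H_{i-c}(\gr F)_w=0$ for $0\le c\le d$ and $w<s-N_c$.
\end{enumerate}
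Let $\xi\in F^s_i$ be a cycle whose class in $H_i(\gr F)_s$ is nonzero.
Then the class of $\xi$ in $H_i(X)$ does not lie in $\n H_i(X)$.
\end{lemma}

\begin{proof}
It suffices to show that $H_i(X/X^{s+1})$ is killed by $\n$ and that
$\xi$ has nonzero image in it.

By \eqref{pieces} and (ii), $H_i(C(c))_w=0$ for all $c$ and all $w<s$.
Hence $H_i(\gr X)_w=0$ for $w<s$, and $H_i(X/X^s)=0$ by
Remark~\ref{filt}(a). So $H_i(X/X^{s+1})$ is a quotient of
$H_i(X^s/X^{s+1})$, which is killed by $\n$.

Next consider the maps
\[
H_i(F^s/F^{s+1})\lra H_i(F/F^{s+1})\lra H_i(X/X^{s+1}).
\]
The first is injective, because $H_{i+1}(F/F^s)=0$ by (i). For the
second, let $Q=X/F$. This is a weighted complex, and $\gr Q$ is filtered
with quotients $C(1),\dots,C(d)$. If $|J|=c\ge1$ and $w\le s$, then
\[
w-n_J\le s-N_c<s-N_{c-1}.
\]
So \eqref{pieces} and (ii), applied with $c-1$, give
$H_{i+1}(C(c))_w=0$. Thus $H_{i+1}(Q/Q^{s+1})=0$. The exact sequence
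\[
0\to F/F^{s+1}\to X/X^{s+1}\to Q/Q^{s+1}\to0
\]
now shows that the second map is injective as well. Hence the image of
$\xi$ is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{socle}]
Apply Lemma~\ref{model} to $D(M)$ with $b_j=\lambda_j(M)$, and take
$s=s_i$. The module $H_j(\gr F)$ vanishes in degrees below $s_j$, and it
is zero unless $0\le j\le d$. The $s_j$ increase with $j$, so condition
(i) of Lemma~\ref{key} holds. Condition (ii) holds because, for
$0\le c\le i$,
\[
s_{i-c}=s-\bigl(c+\lambda_{i-1}(M)+\dots+\lambda_{i-c}(M)\bigr)
\ge s-N_c .
\]
By Lemmas~\ref{model}(b) and~\ref{key}, the map
$H_i(F)\otimes k\to H_i(X)\otimes k$ is injective. By Lemma~\ref{dual},
$\soc\phi^i$ is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonzero}]
Write $A$ as a quotient of a standard graded polynomial ring $S$ in $e$
variables, and let $P$ be the completion of $S$ at $S_+$. Let $L$ be the
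minimal graded $S$-free resolution of $A$, and put
$B=\Hom_S(L,S(-e))[e]$. Weighting a homogeneous basis by degree makes
$F=P\otimes_SB$ a weighted complex. It represents $D(\widehat R)$, and
$\gr F=B$. By graded local duality \cite[Theorem~3.6.19]{BH}, $H_j(B)$
is the graded dual of $H^j_{A_+}(A)$. So it is zero for $j>d$, and when
it is nonzero its lowest degree is $-a_j$. Hence the hypotheses of
Lemma~\ref{key} hold with $i=d$ and $s=-a_d$. Take for $\xi$ a
homogeneous cycle in $B_d$ of degree $-a_d$ that is not a boundary. Then
Lemma~\ref{key} shows that $H_d(F)\otimes k\to H_d(X)\otimes k$ is
nonzero, and Lemma~\ref{dual} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flc}]
Put $n=t+1$ and $u=dn$, and let $b=\sum_i\binom di r_i(M)$. Since
$H_d(X)\cong(M/(\x)M)^\vee$ for any $F$ as in Lemma~\ref{dual}, we must
show that $H_d(X)$ is minimally generated by $b$ elements. Take all
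$n_j=n$, and take $F$ from Lemma~\ref{model} with all $b_j=t$, so that
$s_j=jn$. Then \eqref{pieces} reads
\[
H_p(C(c))\cong\bigl(\gr K^{p-c}(M)\bigr)(-pn)^{\binom dc}.
\]
Thus $H_{d+1}(C(c))$ vanishes in degrees at most $u$, and $H_d(C(c))$ is
generated in degree $u$, where it has dimension $\binom dc r_{d-c}(M)$.
Also $H_{d-1}(C(c))$ vanishes in degrees at least $u$, because
$\m^tK^{d-1-c}(M)=0$. The two vanishing statements pass to each $G(c)$.
So the sequence
\[
H_d(G(c-1))\lra H_d(G(c))\lra H_d(C(c))\lra0
\]
is exact, and its first map is injective in degree $u$. By induction on
$c$, the module $H_d(\gr X)$ is generated in degree $u$, and
$\dim_kH_d(\gr X)_u=b$.

Remark~\ref{filt}(a) gives $H_d(X/X^u)=H_{d+1}(X/X^u)=0$, so
$H_d(X)\cong H_d(X^u)$. Remark~\ref{filt}(b), applied to the empty set
of cycles, gives $H_{d-1}(X^{u+1})=0$. So $H_d(X^u)$ maps onto the
vector space $H_d(\gr X)_u$ and needs at least $b$ generators. By
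Remark~\ref{filt}(b) again, $b$ cycles lifting a basis of this space
generate $H_d(X^u)$.
\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{graded} cannot be obtained by
estimating the integer of \cite{MRS}, or by any other argument that
makes $\soc\phi^d$ surjective.

\begin{example}
Let $T=k[y_1,y_2]$ and $W=(y_1,y_2)^c$ with $c\ge1$. Let $A=T\ltimes W$
be the idealization, graded so that $W$ is generated in degree one. Then
$A$ is standard graded, and $\reg A=1$ because $W$ has a linear
resolution over $T$. So Theorem~\ref{graded} applies to all parameter
ideals in $\m^2$.

On the other hand, the socle of $H^2_\m(W)\cong H^2_\m(T)$ lies in the
socle of $H^2_\m(A)$. For $\x=y_1^n,y_2^n$ it is in the image of
$\phi^2$ only if $y_1^{n-1}y_2^{n-1}\in W+(y_1^n,y_2^n)$, that is, only
if $2n-2\ge c$. By \cite[Proposition~2.7]{MRS}, $\soc\phi^2$ is
surjective once $n$ reaches the integer $\ell_2(R)$ used in that paper.
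Hence $\ell_2(R)>c/2$.
\end{example}

The rings of Theorem~\ref{sharp} are not reduced. The next example shows
that the phenomenon persists for domains: \emph{for every field $k$ and
all $d\ge2$ and $n\ge1$, there is a non-Cohen-Macaulay complete local
domain of dimension $d$ over $k$ with an irreducible parameter ideal in
$\m^n$.}

\begin{example}\label{domain}
Let $B=k[[s,t]]$, $x=s^2$, $y=t^2$, $T=k[[x,y]]$ and $\p=(x,y)T$. Then
$B$ is free over $T$ on $1,s,t,st$. Let $R\sse B$ be the $T$-submodule
generated by $1$ and the elements
\begin{gather*}
f_0=x^2s,\qquad f_1=xy\,s,\qquad f_2=y^2s,\qquad v=x^2y^2st,\\
g_0=x^2t+xy\,st,\qquad g_1=xy\,t+(y^2-x^2)st,\qquad
g_2=y^2t-xy\,st .
\end{gather*}
We have
\begin{equation}\label{rel}
yg_0-xg_1=x^3st,\qquad yg_1-xg_2=y^3st .
\end{equation}
It follows that $\p^4st\sse R$, and then that $\p^4B\sse R$. The seven
displayed elements lie in $\p^2B$, so $R$ is a subring of $B$. It is a
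complete local domain of dimension two. Since $B/R$ is nonzero of finite
length, $R$ has depth one.

We claim that $R/\p R$ is Gorenstein. The products $f_if_j$, $g_ig_j$,
$vf_i$, $vg_j$ and $v^2$ lie in $\p^5B\sse\p R$, and
$f_ig_j\equiv x^{4-i-j}y^{i+j}st$ modulo $\p^5B$. So by \eqref{rel},
modulo $\p R$ we have $f_ig_j\equiv v$ if $i+j=2$ and $f_ig_j\equiv0$
otherwise.

Moreover $v\notin\p R$. Indeed, suppose that $v$ is a combination of the
generators of $R$ with coefficients in $\p$, and let $\beta_j$ be the
coefficient of $g_j$. Comparing $t$-components gives
$\beta_0x^2+\beta_1xy+\beta_2y^2=0$. So $(\beta_0,\beta_1,\beta_2)$ is a
combination of $(y,-x,0)$ and $(0,y,-x)$, and
$\sum\beta_jg_j\in(x^3,y^3)st$ by \eqref{rel}. Comparing $st$-components
now gives $x^2y^2\in(x^3,y^3)T$, which is false.

The maximal ideal of $R/\p R$ is spanned over $k$ by the $f_i$, the
$g_j$ and $v$. Multiplying an element of it by $g_{2-i}$ or by $f_{2-j}$
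gives $v$ times its coefficient of $f_i$ or of $g_j$. So the socle of
$R/\p R$ is $kv$, which proves the claim.

Now let $n$ be odd, which is no loss. Make $T'=k[[Y_1,\dots,Y_d]]$ a
faithfully flat $T$-algebra by $x\mapsto Y_1^n$ and $y\mapsto Y_2^n$,
and put $R'=R\otimes_TT'$. This is a complete local ring of dimension
$d$, finite over $T'$. It embeds in $B\otimes_TT'$, which in turn embeds
in $k[[\sigma,\tau,Y_3,\dots,Y_d]]$ by
$(Y_1,Y_2,s,t)\mapsto(\sigma^2,\tau^2,\sigma^n,\tau^n)$. So $R'$ is a
domain. Since $R$ is not free over $T$, the ring $R'$ is not free over
$T'$, and hence is not Cohen-Macaulay. Finally,
\[
R'/(Y_1^n,\dots,Y_d^n)R'\cong
R/\p R\otimes_kk[Y_1,\dots,Y_d]/(Y_1^n,\dots,Y_d^n)
\]
is Gorenstein.
\end{example}

Cuong and Quy ask in \cite[Question~2]{CQ2} whether
$\dim_k\soc M/(\x)M\ge\sum_ir_i(M)$ for all sufficiently deep $\x$. This
would strengthen the inequality in Theorem~\ref{main}, but it is false.

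\begin{example}
Let $R=k[[x,y,z]]/(y^2-xz)$, and make $U=k[[t^3,t^4,t^5]]$ a quotient of
$R$ by $(x,y,z)\mapsto(t^3,t^4,t^5)$. For $M=R\oplus U$ we have
$r_2(M)=1$ and $r_1(M)=2$. The element $g=z^2-x^2y$ kills $U$, and $x,g$
is a system of parameters of $R$. So for $n\ge2$ the ideal
$q=(x^n,\,x^{n-1}y+g^n)$ is a parameter ideal in $\m^n$, and
$qU=(t^{3n},t^{3n+1})U$. The ring $U/qU$ has a basis consisting of the
$t^a$ with $a\in\{0,3,4,\dots,3n-1,3n+2\}$. This set is symmetric under
$a\mapsto3n+2-a$, so the socle of $U/qU$ is spanned by $t^{3n+2}$. As
$R$ is Gorenstein, $\dim_k\soc M/qM=2<3$.
\end{example}

\end{document}
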